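\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\GG}{\mathbf G}
\newcommand{\ww}{\mathbf w}
\newcommand{\Fl}{\mathcal F\ell}
\newcommand{\GC}{Gel$'$fand--Cetlin}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Degeneration for arbitrary reference flags]
{Gel$'$fand--Cetlin degeneration of Schubert varieties\\
for arbitrary reference flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

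\begin{abstract}
This note computes the limit cycle of every Schubert variety, taken with
respect to any reference flag, in the \GC\ toric degeneration of the
manifold of flags in $\CC^n$. The cycle is a sum of faces of the \GC\
polytope indexed by explicit chains of permutations, which become
rc-graphs for the flag used by Kogan and Miller. Every nonzero
Littlewood--Richardson coefficient occurs as the multiplicity of a face.
Nevertheless, normalizing the total space always produces a reduced union
of toric varieties, one for each chain. We also classify the reference
flags for which all unions of Schubert varieties have reduced limits.
\end{abstract}

\maketitle

\section*{Introduction}

A toric degeneration turns the geometry of a subvariety into
combinatorics, provided that the components of its limit can be listed.
The model result is due to Kogan and Miller \cite[Theorem~8]{KM05}.
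Building on \cite{GL96,KnM05}, they showed that when the flag manifold
$\Fl_n$ degenerates to the \GC\ toric variety, each Schubert variety
breaks into a reduced union of toric subvarieties indexed by rc-graphs
(reduced pipe dreams).

This theorem has been extended in several directions. Richardson
varieties degenerate to unions of toric subvarieties in the string
degenerations of arbitrary type \cite{Cal02,MG08} and in cluster
degenerations \cite{Fuj21}. Explicit lists of faces appear in
\cite{KST12,Kim15,Fuj20,FN23}. In all of these results the Schubert
conditions are imposed by the standard flag or its opposite. The
degeneration is not equivariant for $GL_n$, so other reference flags pose
a different problem. Kiritchenko \cite{Kir10} attached faces to Schubert
cells for all $n!$ coordinate flags. The closest work on limits is that
of Hwang, Lee, Lee, and Li \cite{HLLL21}, who degenerated the Weyl group
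translates of Schubert \emph{divisors} and also studied translates in
Grassmannians. Cyclic translates in Grassmannians are covered by recent
work on positroid varieties \cite{CEH26}.

The purpose of this note is to remove the hypothesis on the reference
flag, for all Schubert varieties in $\Fl_n$. Any flag determines a total
order on $\{1,\ldots,n\}$. From this order we define \emph{reduced
chains} $w_n\to\cdots\to w_1$ of permutations $w_m\in S_m$ by comparing
prefixes and counting inversions. Each reduced chain selects a face of
the \GC\ polytope. Theorem~\ref{t:main} says that the limit cycle of a
Schubert variety is the sum of the selected faces. It also says that the
normalized total space has a reduced special fiber, with one toric
component for each chain. For one of the $n!$ orders, reduced chains are
rc-graphs.

Two further results show how far reducedness extends without
normalization. First, exactly $2^{n-1}$ orders make the limits of all
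unions of Schubert varieties reduced (Theorem~\ref{t:nested}). For these
the conclusion of Kogan and Miller holds in full, and the rule mixes two
kinds of steps, much as the hybrid pipe dreams of \cite{KU23} do. Second,
reducedness fails for a proportion of the orders that tends to~$1$, and
Littlewood--Richardson coefficients appear as multiplicities
(Theorem~\ref{t:LR}). Multiplicities that count diagrams also arise in
the diagonal degenerations of matrix Schubert varieties \cite{KW21}.

The proof pulls the degeneration back to $GL_n\times\cdots\times GL_1$,
where it becomes a convolution of the degenerate diagonals of Brion and
Polo \cite{BP00}. The degrees that arise are of the kind studied by Brion
for Borel orbits in spherical varieties \cite{Bri01}. The pullback sees
only an open part of the toric variety, and a volume estimate shows that
no component is missed. Normalizing the total space is the device behind
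the limit branchvarieties of Alexeev and Knutson \cite{AK10}. We do not
determine the embedded components of the nonreduced limits, and we do not
treat other Lie types.

\subsection*{Organization}
Section~\ref{s:GC} reviews the family and its polytope, and
Section~\ref{s:chains} introduces reduced chains. Section~\ref{s:orbits}
interprets one step of a chain geometrically. The pullback is constructed
in Section~\ref{s:chart}, and the volume estimate is proved in
Section~\ref{s:vol}. Section~\ref{s:main} combines them to prove the main
theorem. The last section concerns reducedness.

\section{\GC\ polytopes}\label{s:GC}

Write $[m]=\{1,\ldots,m\}$, and let $G_m=GL_m(\CC)$ sit in the upper left
corner of~$G_n$. Its lower and upper triangular subgroups are $B_m$ and
$B_m^+$, with unipotent radicals $U_m$ and $U_m^+$. Set
$\Fl_m=B_m\backslash G_m$. The Pl\"ucker coordinate $p_I$ is the minor in
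rows $1,\ldots,|I|$ and columns~$I$, with $p_\varnothing=1$.

Fix integers $c_{m1}>\cdots>c_{mm}>0$ for $1\le m<n$, and put
\[
  c(I)=\sum_{m=1}^{n-1}\ \sum_{r=1}^{|I\cap[m]|}c_{mr}.
\]

\begin{defn}
The \emph{degeneration} $\XX$ of a reduced closed subscheme
$X\subseteq\Fl_n$ is the closure in
$\prod_{k=1}^{n-1}\PP(\bigwedge^k\CC^n)\times\CC$ of the set of points
$((q_I),t)$ with $q_I=t^{c(I)}p_I(x)$, $x\in X$, and $t\ne0$. It is flat
over~$\CC$. Its scheme-theoretic fiber $\XX(0)$ is the \emph{limit}
of~$X$. The degeneration of $\Fl_n$ itself is denoted by~$\FF$.
\end{defn}

After reversing the columns, the family in \cite{KM05} is the case
$c_{mm}=1$ and $c_{mr}=2\cdot3^{m-r-1}$ for $r<m$.

A \emph{pattern} is a real array $(\lambda^m_k)_{1\le k\le m\le n}$ on
which the linear forms
\[
  \beta_{mk}=\lambda^m_k-\lambda^{m-1}_k
  \quad\text{and}\quad
  \alpha_{mk}=\lambda^{m-1}_k-\lambda^m_{k+1}
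  \qquad(1\le k<m\le n)
\]
are nonnegative. We call these forms the \emph{walls} of level~$m$. The
\GC\ polytope $P_\lambda$ consists of the patterns with top row
$\lambda^n=\lambda$. Let $\Lambda_I$ be the pattern whose row $\lambda^m$
consists of $|I\cap[m]|$ ones followed by zeros.

For every strictly decreasing integer sequence $\lambda$, the fiber
$\FF(0)$ is the normal toric variety of~$P_\lambda$, and $q_I$ restricts
to the monomial with exponent~$\Lambda_I$. Indeed, extend each sequence
$c_{m1},\ldots,c_{mm}$ to a strictly decreasing sequence of length~$n$,
and give the matrix entry $(r,j)$ the weight $\sum_{m<j}c_{mr}$. The
diagonal term is then the unique term of least weight in~$p_I$. Its
weight is $-c(I)$ plus a constant depending only on~$|I|$. So the claim
is the sagbi degeneration of \cite[Theorem~5 and Proposition~7]{KM05}.

The character lattice of the torus of $\FF(0)$ consists of the integer
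arrays with top row zero. Let $N$ be the dual lattice.

\begin{defn}
A set $R$ of walls is \emph{sparse} if, for each $m$, it contains no two
consecutive terms of the sequence
\[
  \beta_{m1},\ \alpha_{m1},\ \beta_{m2},\ \alpha_{m2},\ \ldots,\
  \beta_{m,m-1},\ \alpha_{m,m-1}.
\]
Let $F_R(\lambda)$ be the face of $P_\lambda$ on which the walls in $R$
vanish. Let $T_R\subseteq\FF(0)$ be the toric subvariety of this face,
for strictly decreasing~$\lambda$.
\end{defn}

\begin{lemma}\label{l:sparse}
If $R$ is sparse and $\lambda$ is strictly decreasing, then $R$ is part
of a basis of~$N$, the face $F_R(\lambda)$ has codimension~$|R|$, and no
other wall vanishes identically on it.
\end{lemma}

\begin{proof}
Build a pattern from the top row down. Set $\lambda^{m-1}_k$ equal to
$\lambda^m_k$ if $\beta_{mk}\in R$, equal to $\lambda^m_{k+1}$ if
$\alpha_{mk}\in R$, and strictly between the two otherwise. Sparseness
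makes this possible and keeps every row strictly decreasing. Exactly the
walls in $R$ vanish at the resulting pattern. The walls in $R$ have
distinct lower entries $\lambda^{m-1}_k$, and replacing each such entry
by its wall is a triangular change of coordinates with diagonal
entries~$\pm1$.
\end{proof}

In particular the walls correspond to the facets, and a sparse set $R$
generates the normal cone of~$F_R(\lambda)$.

\section{Reference flags and reduced chains}\label{s:chains}

Let $\prec$ be a total order on the letters $1,\ldots,n$. The words
\emph{least}, \emph{greatest}, and \emph{smallest} will refer to this
order when applied to letters. For subsets of equal size, write
$I\preceq J$ if, for every letter~$\theta$, the set $J$ has at least as
many elements $\succ\theta$ as $I$ does. Let $H_m\subseteq G_m$ be the
Borel subgroup of matrices $h$ with $h_{ij}=0$ unless $i\preceq j$. Note
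that $H_m\cap G_{m-1}=H_{m-1}$.

View $w\in S_m$ both as the word $w(1)\cdots w(m)$ and as the matrix with
ones in the positions $(i,w(i))$. Put
\[
  w[k]=\{w(1),\ldots,w(k)\},\qquad
  \ell(w)=\#\{i<j\mid w(i)\succ w(j)\}.
\]
Let $\ol X_w$ be the closure of $B_mwH_m$ in~$G_m$, and let
$X_w\subseteq\Fl_m$ be its image. The usual facts about Schubert
varieties hold after relabeling the columns. Thus $X_w$ is normal and
Cohen--Macaulay of codimension~$\ell(w)$; we have $X_v\subseteq X_w$ if
and only if $v[k]\succeq w[k]$ for all~$k$; and
\begin{equation}\label{e:vanish}
  p_I\text{ vanishes on }X_w\iff I\not\succeq w[\,|I|\,].
\end{equation}

The group $H_n$, acting on row vectors, is the stabilizer of a coordinate
flag~$E^\prec$. By the Bruhat decomposition, every complete flag $E$ in
$\CC^n$ equals $E^\prec u$ for some $u\in U_n$ and a unique
order~$\prec$, which we call the \emph{order of}~$E$. The Schubert
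varieties with reference flag $E$ are the translates $X_w(E)=X_wu$.

\begin{lemma}\label{l:flag}
The action of $u\in U_n$ on $\Fl_n$ extends to an automorphism of $\FF$
over $\CC$ that is the identity on~$\FF(0)$. It carries the degeneration
of $X_w$ to that of~$X_wu$.
\end{lemma}

\begin{proof}
We have $p_I(xu)=p_I(x)+\sum_Ju_{JI}\,p_J(x)$, summed over the sets
$J\ne I$ of the same size with $|J\cap[m]|\le|I\cap[m]|$ for all~$m$.
These sets satisfy $c(J)<c(I)$. The required automorphism is
$q_I\mapsto q_I+\sum_Ju_{JI}\,t^{c(I)-c(J)}q_J$.
\end{proof}

\begin{defn}\label{d:chain}
For $w\in S_m$ and $v\in S_{m-1}$, define a set of walls of level $m$ by
\[
  R(w,v)=\{\alpha_{mk}\mid v[k]\not\succeq w[k]\}\ \cup\
         \{\beta_{mk}\mid v[k-1]\cup\{m\}\not\succeq w[k]\}.
\]
Write $w\to v$ if $R(w,v)$ is sparse and $\ell(w)=\ell(v)+|R(w,v)|$. A
\emph{reduced chain} for $w\in S_n$ is a sequence
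\[
  \ww=(w=w_n\to w_{n-1}\to\cdots\to w_1),\qquad w_m\in S_m.
\]
Its \emph{wall set} is $R(\ww)=\bigcup_mR(w_m,w_{m-1})$, a sparse set of
size~$\ell(w)$.
\end{defn}

For instance, if $1\prec3\prec2$ then $X_{312}$ is the divisor $p_1=0$.
Its reduced chains are $312\to12\to1$ and $312\to21\to1$, with wall sets
$\{\alpha_{31}\}$ and $\{\alpha_{21}\}$.

When the deleted letter is extreme, a step takes a familiar form.

\begin{lemma}\label{l:extreme}
Suppose that $m$ is the least letter of~$[m]$. Let $v\in S_{m-1}$, and
let $x$ be the word $m\,v(1)\cdots v(m-1)$. For $K\subseteq[m-1]$, form
$x^K$ by running through $k\in K$ from left to right and exchanging the
letters in positions $k,k+1$ whenever this raises~$\ell$. Then $w\to v$
if and only if $w=x^K$ for some $K$ with $\ell(w)=\ell(v)+|K|$. In that
case $R(w,v)=\{\beta_{mk}\mid k\in K\}$.
\end{lemma}

\begin{proof}
We have $\ell(x)=\ell(v)$ and $x[k]=v[k-1]\cup\{m\}\preceq v[k]$. If
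$k\notin K$, then $x^K[k]=x[k]$. If $k\in K$, choose $i$ minimal with
$\{i,\ldots,k\}\subseteq K$. Then $x^K[k]$ is $x[k+1]$ with the least of
$x(i),\ldots,x(k+1)$ removed. Hence $x^K[k]\preceq v[k]$ for all~$k$. If
all $|K|$ exchanges take place, then $x^K[k]\succ x[k]$ for $k\in K$.
This proves sufficiency and the formula for $R(w,v)$.

Conversely, let $w\to v$. If $R(w,v)$ contained $\alpha_{mk}$, it would
contain~$\beta_{mk}$. So $R(w,v)=\{\beta_{mk}\mid k\in K\}$ for some~$K$.
Thus $w[k]\preceq v[k]$ for all $k$, and $w[k]\preceq x[k]$ for
$k\notin K$. Take $k\in K$ and $i$ as above, and let $\#_\theta$ count
letters $\succ\theta$. If one of $x(i),\ldots,x(k+1)$ is $\preceq\theta$,
then $\#_\theta x^K[k]=\#_\theta v[k]\ge\#_\theta w[k]$. Otherwise
\[
  \#_\theta x^K[k]=\#_\theta x[i-1]+k-i+1
  \ge\#_\theta w[i-1]+k-i+1\ge\#_\theta w[k].
\]
So $X_{x^K}\subseteq X_w$. Since $\ell(x^K)\le\ell(v)+|K|=\ell(w)$, we
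get $w=x^K$.
\end{proof}

Reversing $\prec$ and all words preserves $\ell$ and exchanges
$\alpha_{mk}$ with $\beta_{m,m-k}$. This gives a mirror statement when
$m$ is the greatest letter of~$[m]$. Call $\prec$ \emph{nested} if every
$m$ is least or greatest in~$[m]$, or equivalently if every $[m]$ is an
interval. There are $2^{n-1}$ nested orders. For such an order, $w$ is
determined by $v$ and $R(w,v)$ whenever $w\to v$. So a reduced chain,
including its first term, is determined by its wall set.

The flag of \cite{KM05} has the order $n\prec\cdots\prec1$. There
Lemma~\ref{l:extreme} is the rule for adding one column to an rc-graph:
the wall $\beta_{mk}$ is a crossing in row $k$ and column $n+1-m$.

\section{Borel orbits and corner minors}\label{s:orbits}

Define functions on $G_m$ by
\[
  a_k=p_{[k]}\quad(0\le k<m),\qquad
  b_k=p_{[k-1]\cup\{m\}}\quad(1\le k\le m),
\]
so that $a_0=1$ and $b_m=\det$. For $1\le k<m$, attach $a_k$ to the wall
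$\alpha_{mk}$ and $b_k$ to~$\beta_{mk}$. Let $R(g)$ be the set of walls
whose minors vanish at $g\in G_m$, and put
\[
  G_m^\circ=\{g\in G_m\mid(a_k(g),b_k(g))\ne(0,0)\text{ for }1\le k<m\}.
\]
The group $B_m\times B^+_{m-1}$ acts on $G_m$ by left and right
multiplication. Its orbits are classified in \cite{Has04,CE21}. We need
only those in~$G_m^\circ$, which can be found directly.

\begin{lemma}\label{l:orbits}
\begin{enumerate}
\item The set $R(g)$ is sparse for every $g\in G_m^\circ$.
\item The map
$\kappa_m=(b_1,a_1,\ldots,b_{m-1},a_{m-1},b_m):G_m^\circ\to\CC^{2m-1}$
is smooth, and each nonempty fiber is one orbit of $U_m\times U_{m-1}^+$.
\item Each nonempty set $O_R=\{g\in G_m^\circ\mid R(g)=R\}$ is one orbit
of $B_m\times B^+_{m-1}$. It has codimension $|R|$ and connected
stabilizers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $1\le k\le m-2$ there is a three-term Pl\"ucker relation
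\[
  b_ka_{k+1}=p_{[k-1]\cup\{k+1\}}\,b_{k+1}-p_{[k-1]\cup\{k+1,m\}}\,a_k.
\]
So $a_k=b_{k+1}=0$ forces $b_k=0$ or $a_{k+1}=0$, which is impossible
on~$G_m^\circ$.

(2) The minor $b_k$ is linear in row~$k$, which occurs in no earlier
coordinate of~$\kappa_m$. Its coefficients include $a_{k-1}$ and, for
$k>1$, also $-b_{k-1}$; so they are not all zero. The minor $a_k$ is
linear in column~$k$, which occurs in no earlier coordinate. Up to sign,
its coefficients are the maximal minors of the upper left $k\times(k-1)$
block. They are not all zero, because $(a_{k-1},b_k)\ne(0,0)$. Hence the
differentials of the coordinates are independent, and $\kappa_m$ is
smooth.

The map $\kappa_m$ is invariant under $U_m\times U^+_{m-1}$. We show by
induction on $m$ that this group brings $g$ to a form depending only
on~$\kappa_m(g)$, the case $m=1$ being trivial. If $a_1\ne0$, use the
pivot $g_{11}$ to clear the rest of column~$1$ and to make row~$1$ equal
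to $(a_1,0,\ldots,0,b_1)$. If $a_1=0$, then $b_1$ and $b_2$ are nonzero,
and $g_{21}=-b_2/b_1$. Use row~$1$ to clear~$g_{2m}$, and then use the
pivot $g_{21}$ to clear the rest of column~$1$ and of row~$2$.

In either case the pivot row and column now depend only
on~$\kappa_m(g)$. Delete them to obtain $g'\in G_{m-1}$. Then
$a_{k+1}(g)=\gamma a_k(g')$ and $b_{k+1}(g)=\gamma b_k(g')$ for $k\ge1$,
where $\gamma=g_{11}$ in the first case and $\gamma=-g_{21}$ in the
second. So $g'\in G_{m-1}^\circ$, and $\kappa_m(g)$
determines~$\kappa_{m-1}(g')$. The allowed operations on $g'$ lift to
allowed operations on $g$ that fix the pivot row and column. This
completes the induction.

(3) The maximal torus of $B_m\times B_{m-1}^+$ scales the coordinates of
$\kappa_m$ by a basis of its character lattice, since each coordinate
involves one more row or column than the preceding one. It is therefore
transitive on the points of $\CC^{2m-1}$ with a given set of zero
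coordinates, and its stabilizers are subtori. By~(2), the set $O_R$ is an
orbit of codimension~$|R|$. The stabilizer of $g$ is an extension of the
torus stabilizer of $\kappa_m(g)$ by a unipotent group, so it is
connected.
\end{proof}

Write $\ol O_R$ for the closure of $O_R$ in~$G_m^\circ$. Since $\kappa_m$
is open, this is the locus where $R(g)\supseteq R$.

Now put $\BB_m=G_m/H_m$, so that $\BB_{m-1}\subseteq\BB_m$. For
$w\in S_m$, let $C_w=\ol X_w/H_m$ and $C^w=\ol{B_m^+wH_m}/H_m$. These are
opposite Schubert varieties in~$\BB_m$, of codimension $\ell(w)$ and
dimension $\ell(w)$ respectively. For $v\in S_{m-1}$, define
\[
  Y(w,v)=\{(g,y)\in G_m\times C^v\mid gy\in C_w\}.
\]
This is a bundle over $C_w\times C^v$ with fiber~$H_m$, so it is a
variety of dimension $m^2-\ell(w)+\ell(v)$. Let $Y^\circ(w,v)$ be the
open part that lies over~$G_m^\circ$.

\begin{prop}\label{p:step}
If $R(w,v)$ contains a pair $\{\beta_{mk},\alpha_{mk}\}$, then
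$Y^\circ(w,v)$ is empty. Otherwise $R=R(w,v)$ is sparse,
$\ell(v)+|R|\ge\ell(w)$, and $Y^\circ(w,v)$ projects onto
$\ol O_R\ne\varnothing$. This projection is birational if $w\to v$, and
it lowers dimension if not.
\end{prop}

\begin{proof}
The image of $Y(w,v)$ in $G_m$ is the closure of
$\ol X_w\,v^{-1}B_{m-1}^+$. We have $a_k(xv^{-1})=\pm p_{v[k]}(x)$ and
$b_k(xv^{-1})=\pm p_{v[k-1]\cup\{m\}}(x)$, and these minors are
semi-invariant under~$B_{m-1}^+$. By~\eqref{e:vanish}, the ones that
vanish on the whole image are those attached to~$R(w,v)$. This gives the
first claim.

In the absence of a pair, a general point of the image lies in~$O_R$. The
image is closed, irreducible, and stable under $B_m\times B^+_{m-1}$, so
it meets $G_m^\circ$ in~$\ol O_R$. Comparing dimensions gives the
inequality, with equality exactly when $w\to v$. In that case the
preimage of $O_R$ is irreducible and has finite fibers over~$O_R$. Every
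orbit in it is then dense, so it is a single orbit. The stabilizer of a
point $(g,y)$ has finite index in the connected stabilizer of~$g$. The
two stabilizers are thus equal, and the degree is one.
\end{proof}

\section{Degeneration of matrix products}\label{s:chart}

Let $\tau_m=\operatorname{diag}(t^{-c_{m1}},\ldots,t^{-c_{mm}})\in G_m$
and $\GG=G_1^\circ\times\cdots\times G_n^\circ$. For
$(g_1,\ldots,g_n)\in\GG$ and $t\ne0$, put
\[
  Z_m=g_m\tau_{m-1}g_{m-1}\cdots\tau_1g_1\in G_m.
\]
The formula $q_I=t^{c(I)}p_I(Z_n)$ defines a map
$\Phi:\GG\times\CC^*\to\FF$.

\begin{prop}\label{p:chart}
The map $\Phi$ extends to a smooth morphism $\GG\times\CC\to\FF$. The
nonempty fibers of its restriction $\Phi_0:\GG\to\FF(0)$ are irreducible.
If $R$ is sparse and $R_m$ is its part of level~$m$, then
$\Phi_0^{-1}(T_R)=\prod_m\ol O_{R_m}$.
\end{prop}

\begin{proof}
Write $\Delta_{J,I}$ for the minor in rows $J$ and columns~$I$. For
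$I,J\subseteq[m]$, the Cauchy--Binet formula gives
\[
  \Delta_{J,I}(Z_m)=\sum_K\Delta_{J,K\cup(I\cap\{m\})}(g_m)\;
  t^{-\sum_{r\in K}c_{m-1,r}}\;\Delta_{K,I\setminus\{m\}}(Z_{m-1}),
\]
summed over $K\subseteq[m-1]$ of size $|I\setminus\{m\}|$. The sum
$\sum_{r\in K}c_{m-1,r}$ is largest only for $K=\{1,\ldots,|K|\}$. By
induction, $q_I$ is a polynomial in $t$ with constant term
\begin{equation}\label{e:monomial}
  \prod_{m\notin I}a_{|I\cap[m]|}(g_m)\ \prod_{m\in I}b_{|I\cap[m]|}(g_m).
\end{equation}
At any point of $\GG$, and for any prescribed size, some $I$ makes this
product nonzero. To find it, decide whether $m\in I$ for
$m=n,n-1,\ldots,1$ in turn, each time choosing a nonzero factor. Thus
$\Phi$ extends over $t=0$.

Let $\Omega$ be the space with one coordinate $\xi_\rho\in\CC$ for each
wall~$\rho$ and coordinates $d_1,\ldots,d_n\in\CC^*$, subject to the
condition that $\{\rho\mid\xi_\rho=0\}$ is sparse. Then
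$\kappa=\prod_m\kappa_m$ maps $\GG$ to~$\Omega$, with $d_m=\det g_m$.
Formula~\eqref{e:monomial} says that $\Phi_0=\psi\circ\kappa$, where
$\psi$ is given by
\[
  q_I=\prod_\rho\xi_\rho^{\,\rho(\Lambda_I)}\
      \prod_md_m^{\,\lambda^m_m(\Lambda_I)}.
\]
Up to the factors $d_m$, this is Cox's quotient map \cite{Cox95}. It is
the toric morphism whose lattice map sends the basis vectors to the forms
$\rho$ and $\lambda^m_m$ in~$N$. The lattice map is onto, because the
$\beta_{mk}$ form a basis.

Let $R$ be sparse. By Lemma~\ref{l:sparse}, the lattice map has a
splitting that sends each $\rho\in R$ back to its basis vector. So on the
open set where only the coordinates in $R$ may vanish, $\psi$ is the
projection from the product of a torus with the affine toric chart
of~$F_R$. It maps the stratum with zero set exactly $R$ onto the dense
orbit of~$T_R$, and different sparse sets give different faces. Hence
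$\psi$ is smooth, its nonempty fibers are tori, and $\psi^{-1}(T_R)$ is
defined by $\xi_\rho=0$ for $\rho\in R$.

By Lemma~\ref{l:orbits} and its proof, $\kappa$ is smooth, has
irreducible nonempty fibers, and maps onto every stratum that its image
meets. This proves the claims about $\Phi_0$ and shows that it is smooth.
For $t\ne0$ the map to $\FF(t)\cong\Fl_n$ is smooth already as a function
of~$g_n$. The fiberwise criterion now shows that $\Phi$ is smooth.
\end{proof}

\section{Volumes of Schubert varieties}\label{s:vol}

Grade the Pl\"ucker algebra $\cA^m=\CC[p_I\mid I\subseteq[m]]$ by
partitions, giving $p_I$ the degree $(1^{|I|})$. Then
$\cA^m_\mu=H^0(\Fl_m,L_\mu)$ for a line bundle~$L_\mu$. We use two
standard results about a union $X$ of Schubert varieties~$X_v$.
\begin{itemize}
\item[(S1)] The restriction $\cA^m_\mu\to H^0(X,L_\mu)$ is onto, the
higher cohomology of $L_\mu$ on $X$ vanishes, and scheme-theoretic
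intersections of such unions are reduced \cite{Ram87}.
\item[(S2)] List the column lengths $k_1,\ldots,k_d$ of $\mu$ in any
order that keeps equal lengths together. Call a monomial \emph{standard
on}~$X$ if it has the form $p_{v_1[k_1]}\cdots p_{v_d[k_d]}$ with
$X\supseteq X_{v_1}\supseteq\cdots\supseteq X_{v_d}$. These monomials
form a basis of $H^0(X,L_\mu)$ \cite{LS86}; see also \cite[\S7]{BL03}.
\end{itemize}

\begin{lemma}\label{l:linear}
Let $\Sigma$ be a collection of subsets of $[m]$ that is closed downward
under~$\preceq$. Suppose that $\mu$ has a column of length $|I|$ for
every nonempty $I\in\Sigma$. If $f\in\cA^m_\mu$ vanishes on all $X_v$
such that $v[k]\notin\Sigma$ for every $k\ge0$, then $f$ lies in the
ideal generated by $\{p_I\mid I\in\Sigma\}$.
\end{lemma}

\begin{proof}
We may assume $\varnothing\notin\Sigma$. Let $X^{(k)}$ be the union of
the $X_v$ with $v[k]\notin\Sigma$; it contains no other~$X_v$. Thus $f$
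vanishes on $\bigcap_kX^{(k)}$. By~(S1), a section vanishing on an
intersection $X\cap X'$ of two unions is a sum of a section vanishing on
$X$ and one vanishing on~$X'$: glue its restriction to $X$ with zero
on~$X'$, and extend. So we may assume that $f$ vanishes on a
single~$X^{(k)}$, where $k$ is the size of a member of~$\Sigma$.

Apply (S2) with $k_1=k$, and expand $f$ in monomials standard on~$\Fl_m$.
Those whose first factor is indexed by $\Sigma$ lie in the ideal and
vanish on~$X^{(k)}$. The others are standard on~$X^{(k)}$, so their
coefficients are zero.
\end{proof}

For a variety $V$ of dimension $e$, put
$\vol_\lambda(V)=(L_\lambda^e\cdot V)/e!$, and extend this additively to
cycles. The bundle $L_\lambda$ extends over~$\FF$, and passing to the
limit preserves $\vol_\lambda$. If $\lambda$ is strictly decreasing, then
$L_\lambda$ is ample and $\vol_\lambda(T_R)$ is the lattice volume
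of~$F_R(\lambda)$.

\begin{prop}\label{p:vol}
If $w\in S_n$ and $\lambda$ is a strictly decreasing partition, then
\[
  \vol_\lambda(X_w)\le\sum_{\ww}\vol_\lambda(T_{R(\ww)}),
\]
summed over the reduced chains for~$w$. In particular, $w$ has a reduced
chain.
\end{prop}

\begin{proof}
Use induction on $n$, the case $n=1$ being trivial. Put
$h_w(\lambda)=\dim H^0(X_w,L_\lambda)$. Let $\mu$ be a possible second
row of an integer pattern with top row~$\lambda$. Write $\alpha_k$ and
$\beta_k$ for the values of the walls of level~$n$, and set
$\beta_n=\lambda_n$.

A monomial of degree $\mu$ in $\cA^{n-1}$ has $\alpha_k+\beta_{k+1}$
factors $p_I$ with $|I|=k$, for each $k\ge1$. Include also $\beta_1$
factors~$p_\varnothing$. \emph{Lift} the monomial by choosing, for
each~$k$, any $\beta_k$ factors with $|I|=k-1$ and replacing $I$ by
$I\cup\{n\}$ in them. The result lies in~$\cA^n_\lambda$. Regard it as a
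polynomial in the entries $z_{nn}>\cdots>z_{1n}$ of the last column,
ordered lexicographically. The leading term of $p_{I\cup\{n\}}$ is
$z_{kn}p_I$ when $|I|=k-1$. So if we lift a nonzero $f\in\cA^{n-1}_\mu$
term by term, the result has leading term $f\prod_kz_{kn}^{\beta_k}$.
Different $\mu$ give different exponents here.

Let $\Sigma_\mu$ consist of the sets $I\subseteq[n-1]$ such that, for
some $1\le k<n$, either
\begin{align*}
  &|I|=k,\quad\alpha_k>0,\quad I\not\succeq w[k],\qquad\text{or}\\
  &|I|=k-1,\quad\beta_k>0,\quad I\cup\{n\}\not\succeq w[k].
\end{align*}
Let $J_\mu$ be the degree $\mu$ part of the ideal that these $p_I$
generate. By~\eqref{e:vanish}, every element of $J_\mu$ has a lift
vanishing on~$X_w$. Lifting bases of all the spaces $J_\mu$ gives
linearly independent elements. The branching rule gives
$\dim\cA^n_\lambda=\sum_\mu\dim\cA^{n-1}_\mu$, so
$h_w(\lambda)\le\sum_\mu\dim(\cA^{n-1}_\mu/J_\mu)$.

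Let $Q_v(\lambda)$ be the face of the box
$\prod_k[\lambda_{k+1},\lambda_k]$ on which the walls in $R(w,v)$ vanish.
A permutation $v\in S_{n-1}$ has no prefix $v[k]$ in $\Sigma_\mu$ exactly
when $\mu\in Q_v(\lambda)$. Lemma~\ref{l:linear} therefore yields
\[
  h_w(\lambda)\le\sum_{v\in S_{n-1}}\ \sum_{\mu\in Q_v(\lambda)}h_v(\mu),
\]
the inner sum being over integer points. If $Q_v(\lambda)$ is nonempty,
then $R(w,v)$ contains no pair $\{\beta_{nk},\alpha_{nk}\}$, and
$Q_v(\lambda)$ has dimension $n-1-|R(w,v)|$. By~(S1), the function
$h_v(\mu)$ is a polynomial with top homogeneous part $\vol_\mu(X_v)$.
When $\lambda$ is replaced by $s\lambda$, the inner sum thus grows with
degree $\binom n2-\ell(v)-|R(w,v)|$ in~$s$. By Proposition~\ref{p:step}
this is at most $\dim X_w$, with equality only if $w\to v$. Letting
$s\to\infty$ gives
\[
  \vol_\lambda(X_w)\le\sum_{w\to v}\int_{Q_v(\lambda)}\vol_\mu(X_v)\,d\mu.
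\]
Since $R(w,v)$ is sparse, the relative interior of $Q_v(\lambda)$
consists of strictly decreasing sequences. The inductive inequality
extends to these real sequences by homogeneity and continuity. Integrate
it and apply Fubini's theorem. The entries left free by a sparse set are
lattice coordinates on its face, so the integrals are the required
volumes.
\end{proof}

\section{Degenerating Schubert varieties}\label{s:main}

We can now prove the main theorem.

\begin{thm}\label{t:main}
Let $E$ be any complete flag in $\CC^n$, let $w\in S_n$, and let
$\XX\subseteq\FF$ be the degeneration of the Schubert variety~$X_w(E)$.
Let $\ww$ run over the reduced chains for $w$ with respect to the order
of~$E$.
\begin{enumerate}
\item The cycle of the limit is
\[
  [\XX(0)]=\sum_{\ww}\,[T_{R(\ww)}].
\]
In particular, it does not depend on the weights~$c_{mr}$.
\item The normalization $\wt\XX$ is a flat projective degeneration of
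$X_w(E)$ with reduced special fiber. This fiber has one irreducible
component for each~$\ww$, and that component maps isomorphically
onto~$T_{R(\ww)}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{l:flag} we may assume that $X_w(E)=X_w$.

For $m<n$, let $\Gamma_m\subseteq\BB_m\times\BB_m\times\CC$ be the
closure of the set of triples $(y_m,x_m,t)$ with $t\ne0$ and
$y_m=\tau_mx_m$. As $t\to0$, the regular one-parameter subgroup $\tau_m$
contracts the open cell of $C_v$ to the point~$v$. The special fiber of
$\Gamma_m$ is the reduced union
\[
  \Gamma_m(0)=\bigcup_{v\in S_m}C^v\times C_v,
\]
by \cite[Theorem~16]{BP00} and \cite[\S3]{BL03}. Let $\Gamma$ be the
fiber product of $\Gamma_1,\ldots,\Gamma_{n-1}$ over~$\CC$.

Write $x_n$ for a point of $C_w$, and consider the subscheme of
$\prod_mG_m\times C_w\times\Gamma$ defined by
\[
  g_my_{m-1}=x_m\qquad(2\le m\le n).
\]
Since $G_m\to\BB_m$ has local sections, this is a locally trivial bundle
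over $C_w\times\Gamma$ with fiber $\prod_mH_m$. It is therefore flat
over~$\CC$, it is irreducible and normal over~$\CC^*$, and its special
fiber is reduced. By Serre's criterion it is a normal variety. Let $\YY$
be its open part over~$\GG$. The components of $\YY(0)$ are the nonempty
products
\begin{equation}\label{e:components}
  G_1\times\prod_{m=2}^nY^\circ(w_m,w_{m-1}),
  \qquad w_m\in S_m,\quad w_n=w.
\end{equation}

The projection $\pi:\YY\to\GG\times\CC$ is proper. For $t\ne0$ the
equations force $x_m=Z_mH_m$, so there $\pi$ is an isomorphism onto the
locus $Z_n\in\ol X_w$. Because $\Phi$ is smooth, $\XX'=\Phi^{-1}(\XX)$ is
reduced and flat over~$\CC$. Hence $\XX'$ is the closure of the same
locus, and $\pi:\YY\to\XX'$ is proper and birational. Pushing forward the
divisor of~$t$ \cite[Proposition~1.4]{Ful98} gives
\[
  \Phi_0^*[\XX(0)]=[\XX'(0)]=\pi_*[\YY(0)].
\]
By Propositions~\ref{p:step} and~\ref{p:chart}, the map $\pi$ sends the
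component~\eqref{e:components} birationally onto
$\Phi_0^{-1}(T_{R(\ww)})$ if $\ww=(w_n,\ldots,w_1)$ is a reduced chain,
and it lowers the dimension of every other component. Thus
\[
  \Phi_0^*[\XX(0)]=\sum_\ww\Phi_0^*[T_{R(\ww)}].
\]
Consequently the two cycles in (1) have the same coefficient at every
subvariety that meets the open set $\Phi_0(\GG)$. Each $T_{R(\ww)}$ meets
this set, so $[\XX(0)]-\sum_\ww[T_{R(\ww)}]$ is effective. By
Proposition~\ref{p:vol}, its volume for an ample bundle is at most zero.
It is therefore zero, which proves~(1).

Since $X_w$ is normal, $\wt\XX\to\XX$ is an isomorphism over~$\CC^*$.
Normalization commutes with smooth base change, so
$\wt\XX'=\wt\XX\times_\XX\XX'$ is the normalization of~$\XX'$. The map
$\pi$ factors through a proper birational map $\YY\to\wt\XX'$, which is
an isomorphism over the complement of a subset of codimension at least
two. So the components of $\wt\XX'(0)$ correspond to the components of
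$\YY(0)$ on which $\pi$ is generically finite, that is, to the reduced
chains. Each has multiplicity one and maps birationally onto
$\Phi_0^{-1}(T_{R(\ww)})$.

By (1), every component of $\wt\XX(0)$ is finite over
some~$T_{R(\ww)}$, so its pullback to $\wt\XX'(0)$ is nonempty. As
$\Phi_0$ is smooth with irreducible fibers, pullback is a bijection from
the components of $\wt\XX(0)$ to those of~$\wt\XX'(0)$. It preserves
multiplicities and degrees over the images. Thus $\wt\XX(0)$ is a
generically reduced Cartier divisor in a normal variety, and so it is
reduced. Its component for $\ww$ is finite and birational over the normal
variety~$T_{R(\ww)}$, and so maps isomorphically onto it.
\end{proof}

\begin{remark}
Equality holds in Proposition~\ref{p:vol}. Each of the $n!$ orders thus
expresses the volume of a Schubert variety as a sum of volumes of faces.
The two monotone orders give the formulas of \cite{KST12} in terms of
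Kogan faces and dual Kogan faces.
\end{remark}

\begin{remark}
Forgetting some of the factors $\PP(\bigwedge^k\CC^n)$ maps $\FF$ onto
the \GC\ degeneration of a partial flag manifold. Every Schubert variety
there, for any reference flag, is a birational image of some~$X_w(E)$.
Its limit cycle is the pushforward of the cycle in Theorem~\ref{t:main}.
\end{remark}

\section{Reduced and nonreduced limits}\label{s:reduced}

By Theorem~\ref{t:main}, a limit is generically reduced exactly when its
reduced chains have distinct wall sets. For nested orders more is true.
The argument below is a characteristic zero analogue of Knutson's method
of degenerating a Frobenius splitting \cite{Knu09}. It uses three facts
about log canonical (lc) pairs.
\begin{itemize}
\item[(L1)] Let $S$ and $D$ be effective Cartier divisors with no common
component on a normal Gorenstein variety~$V$. If $S$ is normal and
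$(S,D|_S)$ is lc, then $(V,S+D)$ is lc near~$S$ \cite{Kaw07}.
\item[(L2)] For an lc pair, an intersection of lc centers is a union of
lc centers, and every union of lc centers is seminormal
\cite{Amb03}, \cite[Theorem~9.1]{Fno11}.
\item[(L3)] Such unions are Du Bois. In a flat projective family of
equidimensional Du Bois schemes over a connected base, all fibers are
Cohen--Macaulay if one is \cite[Theorem~1.4 and \S7]{KK10}.
\end{itemize}

\begin{thm}\label{t:nested}
The following conditions on a flag $E$ are equivalent.
\begin{enumerate}
\item The order of $E$ is nested.
\item Every union of Schubert varieties $X_w(E)$ has a reduced limit.
\item The union of the Schubert divisors for $E$ has a reduced limit.
\end{enumerate}
When they hold, the limit of $X_w(E)$ is the reduced union
$\bigcup_\ww T_{R(\ww)}$, and it is Cohen--Macaulay.
\end{thm}

\begin{proof}
Again assume $E=E^\prec$. Let $A_k$ and $A_k'$ be the sets of the $k$
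least and the $k$ greatest letters of~$[n]$. The Schubert divisors are
defined by $p_{A_k}=0$ for $1\le k<n$. The divisor of $q_I$ on $\FF(0)$
is $\sum_\rho\rho(\Lambda_I)[T_{\{\rho\}}]$. It has one term for each $m$
such that $j=|I\cap[m]|$ satisfies $0<j<m$. The wall of that term is
$\beta_{mj}$ if $m\in I$, and $\alpha_{mj}$ if not.

Clearly (2) implies~(3). The limit in (3) is the divisor of
$\prod_kq_{A_k}$ on~$\FF(0)$. Suppose that $m+1$ is neither least nor
greatest in $[m+1]$, and choose $k$ with $A_{k+1}=A_k\cup\{m+1\}$. Then
$A_k$ and $A_{k+1}$ meet $[m]$ in the same nonempty proper subset. The
divisors of $q_{A_k}$ and $q_{A_{k+1}}$ share a component, so (3) fails.
Hence (3) implies~(1).

Assume (1), and let $\DD$ be the divisor of $\prod_kq_{A_k}q_{A'_k}$
on~$\FF$. Since $[m]$ is an interval, for each $0<j<m$ exactly one $A_k$
and exactly one $A'_k$ meet it in $j$ letters. Since $m$ is an endpoint,
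exactly one of these two sets contains~$m$. So $\DD$ restricts to the
reduced toric boundary of~$\FF(0)$, which is anticanonical and gives an
lc pair. The fibers of $\FF$ are therefore normal and Gorenstein, and so
is~$\FF$. By~(L1), the pair $(\FF,\FF(0)+\DD)$ is lc near~$\FF(0)$. Its
non-lc locus is proper over $\CC$ and stable under the action
$(q_I,t)\mapsto(s^{c(I)}q_I,st)$ of~$\CC^*$, so it is empty.

The degenerations of the Schubert divisors are components of~$\DD$, hence
lc centers. If $\ell(w)\ge2$, then $X_w$ is a divisor in two distinct
Schubert varieties, and its degeneration is a component of the
intersection of theirs. By (L2) and induction, it is an lc center.

Let $\XX$ be the degeneration of a union of proper Schubert varieties.
Then $\XX\cup\FF(0)$ is seminormal by~(L2). Suppose that a local function
$f$ on $\XX$ satisfies $f^2\in(t)$. The function equal to $f$ on $\XX$
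and to $0$ on $\FF(0)$ has regular square and cube on $\XX\cup\FF(0)$. It
is thus regular, which means that $f\in(t)$. So $\XX(0)$ is reduced,
proving~(2). Finally, $\XX(0)=\XX\cap\FF(0)$ is a union of lc centers,
and Schubert varieties are Du Bois because their singularities are
rational. The last claim follows from Theorem~\ref{t:main} and~(L3).
\end{proof}

The case $n\prec\cdots\prec1$ recovers \cite[Theorem~8]{KM05}. We finish
by showing that multiplicities cannot be avoided in general. Let
$\mathfrak S_\sigma$ denote the Schubert polynomial of a
permutation~$\sigma$. Expand its stable limit, the Stanley symmetric
function, in Schur functions as $\sum_\nu e_{\sigma\nu}s_\nu$.

\begin{thm}\label{t:LR}
Suppose that at least $r$ letters of $[n]$ lie strictly between the $d$th
and $(d+1)$st smallest letters of~$[2d]$. Let $\sigma\in S_{r+2}$, and
let $\nu$ be a partition in the $d\times d$ square with
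$e_{\sigma\nu}>0$. Then the limit of some $X_w\subseteq\Fl_n$ has a
component of multiplicity at least~$e_{\sigma\nu}$. The multiplicity is
exactly $e_{\sigma\nu}$ if the order on $[2d]$ is nested. In particular:
\begin{enumerate}
\item every nonzero Littlewood--Richardson coefficient is the
multiplicity of a component in the limit of some Schubert variety;
\item for $n\ge8$, a proportion at least $\binom{n-4}4\big/\binom n4$ of
the $n!$ orders admit a Schubert variety with nonreduced limit.
\end{enumerate}
\end{thm}

\begin{proof}
Let $w\in S_m$ and $v\in S_{m-1}$ have the same length. By Kleiman's
transversality theorem, the intersection number of $C_w$ and $C^v$ in
$\BB_m$ is the degree of $Y(w,v)\to G_m$. Proposition~\ref{p:step} gives
the following form of a restriction formula of Bergeron and
Sottile~\cite{BS98}:
\begin{equation}\label{e:restrict}
  [C_w]\big|_{\BB_{m-1}}=\sum_{w\to v,\ R(w,v)=\varnothing}[C_v].
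\end{equation}
On the other hand, $[C_w]=\mathfrak S_{\bar w}(\eta_1,\ldots,\eta_m)$.
Here $\bar w(j)$ is the position in $w$ of the $j$th smallest letter, and
$-\eta_j$ is the first Chern class of the tautological line bundle
belonging to that letter. Restriction to $\BB_{m-1}$ sets the variable of
the letter $m$ to zero.

Suppose that the $d$th smallest letter of $[2d]$ is the $j$th smallest
of~$[n]$. Choose $w\in S_n$ so that $\bar w$ acts as $\sigma$ on
$j,\ldots,j+r+1$ and fixes everything else. Then $\mathfrak S_{\bar w}$
involves only $\eta_1,\ldots,\eta_{j+r}$. By the formula of \cite{BJS93},
setting $\eta_{j+1},\ldots,\eta_{j+r}$ to zero turns it into the Stanley
symmetric function of $\sigma$ in $\eta_1,\ldots,\eta_j$. Hence $[C_w]$
restricts on $\BB_{2d}$ to this symmetric function in the first $d$
variables. In those variables the Schur functions of shapes inside the
square are distinct Schubert classes, and the others vanish. Write
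$s_\nu=[C_v]$.

By~\eqref{e:restrict}, exactly $e_{\sigma\nu}$ sequences
$w\to\cdots\to v$ use no walls. Appending a fixed reduced chain for $v$
gives $e_{\sigma\nu}$ reduced chains for $w$ with a common wall set~$R$.
If the order on $[2d]$ is nested, then $R$ determines the appended chain,
including~$v$, so there are no others. Now apply Theorem~\ref{t:main}.

For (1), let $\sigma$ be a block sum of two Grassmannian permutations.
Its Stanley symmetric function is the product of their Schur functions.
Take $d$ large, order $[2d]$ as usual, and insert $r$ new letters between
$d$ and~$d+1$. For~(2), take $d=2$, $r=4$, and $\sigma=214365$, whose
Stanley symmetric function is $s_1^3=s_3+2s_{21}+s_{111}$. The hypothesis
holds for $\binom{n-4}4$ of the $\binom n4$ possible sets of positions
of~$[4]$.
\end{proof}

\begin{example}
Let $1\prec2\prec5\prec6\prec7\prec8\prec3\prec4$ and $w=15276384$. Then
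$X_w\subseteq\Fl_8$ is defined by $p_{12}=p_{1256}=p_{125678}=0$. The two
sequences
\begin{align*}
  w&\to1527364\to152346\to13245\to3142,\\
  w&\to1523674\to153264\to13524\to3142
\end{align*}
use no walls, and both can be continued by $3142\to312\to12\to1$. The
subvariety $T_R$ with $R=\{\alpha_{43},\alpha_{31},\alpha_{32}\}$ has
multiplicity two in the limit. Normalizing the total space replaces it by
two reduced copies.
\end{example}

\end{document}
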